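\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}_q}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Computation Rate of Gaussian Networks With Orthogonal Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeon, Wang, and Gastpar showed that arithmetic sums and types of correlated discrete sources can be computed over a Gaussian network with orthogonal components at a rate equal to a minimum-cut value divided by the entropy of the function. Their proof rests on compute-and-forward with good nested lattices, the coding theorem for linear deterministic networks, and linear Slepian--Wolf coding. A short proof that invokes none of these results is given. Each transmitter sends an integer point of a ball with a prescribed linear hash. Each node holds a vector and passes on parts of it, so that the total over the network never changes. One argument gives the full rate for both point-to-point and multiple-access components, for all channel gains and all directed graphs, with or without cycles.
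\end{abstract}

\section{Introduction}
A fusion center often needs only a summary of what its sensors have measured, such as an average or a histogram. Delivering every measurement is then wasteful. Linear codes can compress a sum whose terms are held at different places \cite{KM}, and a multiple-access channel can perform the addition \cite{NG07}.

Jeon, Wang, and Gastpar \cite{JWG} turned these observations into a coding theorem for Gaussian relay networks without broadcast components. If $f(\mathbf S)$ is a list of weighted arithmetic sums of the sources, or their type, then $C/H(f(\mathbf S))$ function values can be computed per channel use. Here $C$ is the least value of a cut between a sender and the receiver, where a channel with $D$ inputs and weakest received power $Q$ has value $\max\{\frac12\log(\frac1D+Q),0\}$. This is Theorem~5 of \cite{JWG} for networks with multiple-access and Theorem~4 for orthogonal networks.

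Much of the original proof lies in the results it quotes. Compute-and-forward \cite{NG11} makes the network linear over a finite field. The network is unfolded in time, and the coding theorem and unfolding lemmas of \cite{ADT} provide invertible end-to-end matrices, which the senders undo by precoding. Linear Slepian--Wolf codes \cite{Csiszar} then compress the function. In this paper we prove the same theorem from first principles. Apart from linear algebra, we use the weak law of large numbers, the Chebyshev and Cauchy--Schwarz inequalities, and the existence of a prime between $n$ and $2n$.

\subsection{Contribution}
The rate is that of \cite{JWG}. The contribution is the proof, which is simpler in three respects.
\begin{itemize}
\item The network code is correct because it conserves a sum (Lemma~\ref{lem:net}). No transfer matrix is formed or inverted, and no max-flow or multicast theorem is used. The code exists by one union bound, which does not distinguish layered, acyclic, and cyclic graphs.
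\item The channel code is analyzed in an experiment where the transmitted points are uniform in a ball, independent of each other, and independent of the hash (Lemma~\ref{lem:mac}). A volume ratio and a second moment then give $\frac12\log(\frac1D+Q)$. No lattice goodness property, Markov lemma, or passage from discrete to continuous channels is needed, and every codeword meets the power constraint.
\item The function is hashed as a single vector, so no Slepian--Wolf region appears. Both function classes and both network models are treated at once.
\end{itemize}
We do not revisit the other results of \cite{JWG}, namely those on hybrid single-hop coding, general finite field networks, superposition, and fading.

\subsection{Related Work}
Two later lines of work give the simplest proofs known to us of the compute-and-forward step. Ordentlich and Erez \cite{OE} construct suitable nested lattices by elementary means. They establish goodness for quantization and for coding, and then a concentration property of mixtures of noise and Voronoi dithers. Lim et al.\ \cite{Lim}, following Padakandla and Pradhan \cite{PP}, select typical words from nested linear codes. They handle the dependence between the selected words by a Markov lemma for linear codes and reach Gaussian inputs by quantization; see also \cite{Pastore}. Lemma~\ref{lem:mac} needs none of these intermediate results. For the point-to-point channel, goodness for quantization was already avoided in \cite{QFH,CDL}.

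Our channel code is a nested coset code, like those just cited, and its ingredients are known. Dithering and scaling at the decoder are as in Erez and Zamir \cite{EZ}, and integer points are counted by volume as in \cite{OE}. The comparison of two experiments is the method of Yassaee, Aref, and Gohari \cite{YAG}, with relatives in \cite{MM,RR}. We apply it to one linear hash shared by all transmitters.

Multicast over the present class of networks was studied in \cite{NCL}. Computing a sum is known to be dual to multicast on the reversed network \cite{RD,Zhan}, and the subspaces in Lemma~\ref{lem:net} are those produced by random linear network coding on that network. We follow them one hyperplane at a time, which is Haeupler's technique \cite{Haeupler}. The union bound through cuts goes back to \cite{ACLY}, and conservation of a total is familiar from gossip averaging \cite{KDG}. Combining these ideas lets us write down the code for the sum directly. Finally, the source code is that of K\"orner and Marton \cite{KM}, with integer sums embedded in a large prime field as in \cite{AFKZ,JWG}.

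\section{Problem Formulation}
Logarithms are binary. We write $[a:b]=\{a,\dots,b\}$, ${\sf C}(x)=\frac12\log(1+x)$, and ${\sf C}^+(x)=\max\{\frac12\log x,0\}$. The letter $q$ denotes a prime, and matrices over $\F$ act on integer vectors through reduction modulo $q$.

\subsection{Network Model}
A finite node set $V$ contains senders $t_1,\dots,t_K$ and a receiver $d$, which is not a sender. The vectors $\mathbf s[j]=(s_1[j],\dots,s_K[j])$, $j\in[1:k]$, are independent copies of a random vector $\mathbf S\in[0:p-1]^K$ with an arbitrary joint law. Sender $t_i$ observes $s_i[1],\dots,s_i[k]$.

\begin{definition}[Additive Function]
A function $f$ is additive if $f(\mathbf s)=\sum_{i=1}^K\phi_i(s_i)$ for some maps $\phi_i:[0:p-1]\to\mathbb Z^L$.
\end{definition}

The arithmetic sum function of \cite{JWG} has $\phi_i(s)=(a_{1i}s,\dots,a_{Li}s)$, and the type function has $\phi_i(s)=(\mathbf 1_{s=0},\dots,\mathbf 1_{s=p-1})$. We assume $H(f(\mathbf S))>0$, since otherwise nothing needs to be sent.

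\begin{definition}[Gaussian Network With Orthogonal Components]
The network has a finite set $\mathcal E$ of components. Component $e$ has a nonempty set of input nodes $\Gamma(e)\subseteq V$ and one output node $v(e)$, which observes
\begin{equation}
\mathbf y_e=\sum_{u\in\Gamma(e)}h_{u,e}\mathbf x_{u,e}+\mathbf z_e .
\end{equation}
The gains are real, and all noise samples are independent $\mathcal N(0,1)$ variables. Each input $\mathbf x_{u,e}$ has squared norm at most $P$ times the block length.
\end{definition}

Both models of \cite{JWG} arise from a directed graph $(V,E)$. An \emph{orthogonal network} has one component for each edge. A \emph{network with multiple-access} has one component for each node $v$ with incoming edges, and its input nodes are the in-neighbors $\Gamma_{in}(v)$.

\begin{definition}[Cut]
A cut is a set $\Omega\subseteq V\setminus\{d\}$ that contains at least one sender. Its boundary is
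$\partial\Omega=\{e\in\mathcal E:\Gamma(e)\cap\Omega\ne\emptyset,\ v(e)\notin\Omega\}$.
\end{definition}

\subsection{Computation Capacity}
In a block code, every symbol sent by a node is a deterministic function of the node's earlier observations and of its source, if it has one. The receiver estimates $(f(\mathbf s[1]),\dots,f(\mathbf s[k]))$, and an error occurs if any entry is wrong.

\begin{definition}[Computation Capacity]
A rate $R$ is achievable if there are codes of length $n\to\infty$ with $\liminf k/n\ge R$ and error probability tending to zero. The computation capacity is the supremum of the achievable rates.
\end{definition}

By a diagonal argument, $R$ is achievable whenever all smaller rates are.

\section{Preliminaries}
We need two standard properties of a random matrix. The second is the leftover hash lemma \cite{ILL}.

\begin{lemma}[Linear Hashing]\label{lem:hash}
Let $\mathcal A\subset\mathbb Z^n$ be a nonempty set whose elements are distinct modulo $q$, and let $\mathbf M$ be uniform on $\F^{m\times n}$.
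\begin{enumerate}
\item[(a)] For fixed $\mathbf x\in\mathcal A$, the probability that $\mathbf M\mathbf x'=\mathbf M\mathbf x$ for some other $\mathbf x'\in\mathcal A$ is at most $|\mathcal A|q^{-m}$.
\item[(b)] Let $\pi_{\mathbf M}$ be the image under $\mathbf M$ of the uniform law on $\mathcal A$. Its expected total variation distance from the uniform law on $\F^m$ is at most $\sqrt{q^m/|\mathcal A|}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Two distinct elements of $\mathcal A$ have the same image with probability $q^{-m}$. This gives (a). It also gives $\E\sum_{\mathbf g}\pi_{\mathbf M}(\mathbf g)^2\le|\mathcal A|^{-1}+q^{-m}$, that is, $\E\sum_{\mathbf g}(\pi_{\mathbf M}(\mathbf g)-q^{-m})^2\le|\mathcal A|^{-1}$. Part (b) follows by Cauchy--Schwarz.
\end{IEEEproof}

\section{Main Results}
\subsection{Main Idea}
Each sender hashes its own term of the function with a common linear map. The sum of these hashes determines the function, so the task is to bring that sum to the receiver. Every node holds a vector, and whatever it sends is subtracted from its own vector and added to that of the recipient. A recipient needs only the sum of what is sent to it, which is what a multiple-access channel provides. Once all other nodes hold zero, the receiver holds the answer.

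To add over a Gaussian channel with $D$ inputs of power $Q$, the transmitters use grid points in a ball of radius $\sqrt{nQ}$. The channel output locates the sum of these points within a ball of radius about $\sqrt{n\alpha}$, where $\alpha=DQ/(1+DQ)$. One part of a linear hash is fixed in advance and identifies the sum inside the small ball. The other part carries the messages. Its rate is given by the ratio of the two volumes, and equals $\frac12\log(Q/\alpha)=\frac12\log(\frac1D+Q)$.

\subsection{Achievable Computation Rates}
\begin{theorem}[Gaussian Networks With Orthogonal Components]\label{thm:main}
Let
\begin{equation}
Q_e=\min_{u\in\Gamma(e)}h_{u,e}^2P,\qquad
c_e={\sf C}^+\Big(\frac1{|\Gamma(e)|}+Q_e\Big),\qquad
C=\min_{\text{cuts }\Omega}\ \sum_{e\in\partial\Omega}c_e .
\end{equation}
For every additive function $f$, the rate $C/H(f(\mathbf S))$ is achievable.
\end{theorem}
\begin{IEEEproof}
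See Section~\ref{sec:proof}.
\end{IEEEproof}

\begin{remark}[Silent Receiver]
In \cite{JWG} the receiver does not transmit. To enforce this, delete $d$ from every $\Gamma(e)$ and discard components left without inputs. No boundary $\partial\Omega$ changes and no remaining $c_e$ decreases.
\end{remark}

To recover the statements of \cite{JWG}, let $V_i$ be the set of nodes reachable from $t_i$, and let $\Lambda(\{i\})$ consist of the sets $\Omega$ with $t_i\in\Omega\subseteq V_i\setminus\{d\}$.

\begin{corollary}[Theorems 4 and 5 of Jeon--Wang--Gastpar]\label{cor:jwg}
Let $f$ be an arithmetic sum function or the type function. Orthogonal networks and networks with multiple-access achieve, respectively,
\begin{align}
R_{\sf ptp}&=\frac1{H(f(\mathbf S))}\min_{i}\min_{\Omega\in\Lambda(\{i\})}
\sum_{\substack{(u,v)\in E\\ u\in\Omega,\ v\notin\Omega}}{\sf C}(h_{u,v}^2P),\\
R_{\sf mac}&=\frac1{H(f(\mathbf S))}\min_{i}\min_{\Omega\in\Lambda(\{i\})}
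\sum_{\substack{v\notin\Omega\\ \Gamma_{in}(v)\cap\Omega\ne\emptyset}}
{\sf C}^+\Big(\frac1{|\Gamma_{in}(v)|}+\min_{u\in\Gamma_{in}(v)}h_{u,v}^2P\Big).
\end{align}
\end{corollary}
\begin{IEEEproof}
Since ${\sf C}^+(1+x)={\sf C}(x)$ for $x\ge0$, both sums equal $\sum_{e\in\partial\Omega}c_e$. No edge leaves $V_i$, so any cut $\Omega\ni t_i$ satisfies $\partial(\Omega\cap V_i)\subseteq\partial\Omega$. Hence both double minima equal $C$.
\end{IEEEproof}

The exact and approximate capacity results in \cite[Remark~6 and Corollary~1]{JWG} are comparisons of these two formulas with the cut-set bound, and they carry over unchanged.

\section{Computation Over Networks of Finite Field Adders}
In this section component $e$ is a noiseless adder. In one round, each $u\in\Gamma(e)$ chooses $\mathbf a_{u,e}\in\F^{m_e}$, and $v(e)$ learns $\sum_{u\in\Gamma(e)}\mathbf a_{u,e}$.

\begin{lemma}[Moving a Sum to the Receiver]\label{lem:net}
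Let $T>|V|$ and $q>2^T$, and put
\begin{equation}
r=\min_{\text{cuts }\Omega}\ \sum_{e\in\partial\Omega}m_e,\qquad \ell=r(T-|V|).
\end{equation}
There is a code with $T$ rounds by which the receiver learns $\sum_i\mathbf w_i$ whenever sender $t_i$ is given $\mathbf w_i\in\F^\ell$, $i\in[1:K]$.
\end{lemma}
\begin{IEEEproof}
We define subspaces $U_u^\tau\subseteq\F^\ell$, consisting of the vectors that node $u$ may hold when $\tau$ rounds remain. Let $U_d^0=\F^\ell$, and $U_u^0=\{\mathbf 0\}$ for $u\ne d$. In step $\tau=1,\dots,T$, draw for each $e$ an $\ell\times m_e$ matrix $\mathbf F_e^\tau$, choosing every column independently and uniformly from $U_{v(e)}^{\tau-1}$, and set
\begin{equation}\label{eq:U}
U_u^\tau=U_u^{\tau-1}+\sum_{e:\,u\in\Gamma(e)}\im\mathbf F_e^\tau .
\end{equation}

\emph{The code.} Suppose that $U_{t_i}^T=\F^\ell$ for all $i$. Initially the senders hold their vectors and the other nodes hold zero. When $\tau$ rounds remain, node $u$ holds a vector of $U_u^\tau$. By \eqref{eq:U} it can write this vector, by a fixed rule, as
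\begin{equation}
\mathbf w'_u+\sum_{e:\,u\in\Gamma(e)}\mathbf F_e^\tau\mathbf a_{u,e},\qquad \mathbf w'_u\in U_u^{\tau-1}.
\end{equation}
It keeps $\mathbf w'_u$ and sends $\mathbf a_{u,e}$ into $e$. For each $e$, node $v(e)$ adds $\mathbf F_e^\tau\sum_u\mathbf a_{u,e}\in U_{v(e)}^{\tau-1}$ to what it kept. Every node $u$ now holds a vector of $U_u^{\tau-1}$, and the total over all nodes is unchanged. After the last round every node other than $d$ holds zero, so $d$ holds $\sum_i\mathbf w_i$.

\emph{Existence.} It remains to show that, with positive probability, no $U_{t_i}^T$ lies in a hyperplane, that is, a subspace of codimension one. Fix a hyperplane $W$ and let $\Omega_\tau=\{u:U_u^\tau\subseteq W\}$. These sets decrease with $\tau$ and never contain $d$. Call step $\tau$ \emph{idle} if $\Omega_{\tau-1}$ is a cut and $\Omega_\tau=\Omega_{\tau-1}$.

Condition on the steps before $\tau$, and suppose that $\Omega_{\tau-1}$ is a cut. For $e\in\partial\Omega_{\tau-1}$ we have $U_{v(e)}^{\tau-1}\not\subseteq W$, so each column of $\mathbf F_e^\tau$ lies in $W$ with probability $1/q$. There are at least $r$ such columns in all, and any one of them outside $W$ removes a node from $\Omega_{\tau-1}$. Hence, whatever the past, a step is idle with probability at most $q^{-r}$.

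The sets $\Omega_\tau$ can shrink at most $|V|$ times. So if $\Omega_T$ contains a sender, some $T-|V|$ steps are all idle. This has probability at most $2^Tq^{-r(T-|V|)}=2^Tq^{-\ell}$. Summing over the $(q^\ell-1)/(q-1)$ hyperplanes gives less than $2^T/(q-1)\le1$.
\end{IEEEproof}

\section{Computation Over Gaussian Networks}
From now on $n$ is the length of one round, $q$ is a prime in $[n,2n]$, and limits are taken as $n\to\infty$.

\subsection{A Single Gaussian Component}
\begin{lemma}[Gaussian Adder]\label{lem:mac}
Consider a channel whose output is the sum of $D$ inputs and $\mathcal N(0,1)$ noise. Fix $0<\rho<\frac12\log(\frac1D+Q)$, and let $m=\lfloor n\rho/\log q\rfloor$. There is a random code of length $n$, all of whose codewords have squared norm at most $nQ$, with the following property. For any fixed messages $\mathbf a_1,\dots,\mathbf a_D\in\F^m$ at the $D$ transmitters, the decoder outputs $\sum_j\mathbf a_j$ with probability $1-o(1)$ over the code and the noise, uniformly in the messages.
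\end{lemma}
\begin{IEEEproof}
Put $\alpha=DQ/(1+DQ)$, so that
\begin{equation}\label{eq:alpha}
(1-\alpha)^2DQ+\alpha^2=\alpha,\qquad Q/\alpha=1/D+Q.
\end{equation}
By the second identity we can fix $\delta>0$ with $\sqrt Q-\delta>2^\rho(\sqrt\alpha+2\delta)$. Define
\begin{equation}
\mathcal B=\{\mathbf x\in\mathbb Z^n:\|\delta\mathbf x\|\le\sqrt{nQ}\},\qquad
\mathcal L(\mathbf y)=\{\mathbf x\in\mathbb Z^n:\|\delta\mathbf x-\alpha\mathbf y\|\le(\sqrt\alpha+\delta)\sqrt n\}.
\end{equation}
These sets have diameter $O(\sqrt n)$, which is less than $q$ for large $n$, so Lemma~\ref{lem:hash} applies to them. Let $\kappa$ be the volume of a ball of radius $\sqrt n/\delta$. The unit cubes centered at integer points tile space and have diameter $\sqrt n$, so
\begin{equation}
|\mathcal B|\ge\kappa(\sqrt Q-\delta)^n,\qquad
|\mathcal L(\mathbf y)|\le N:=\kappa(\sqrt\alpha+2\delta)^n .
\end{equation}
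Let $b$ be the positive integer with $qN\le q^b<q^2N$. By the choice of $\delta$,
\begin{equation}\label{eq:sizes}
Nq^{-b}\to0,\qquad q^{m+b}/|\mathcal B|\le q^2\,2^{n\rho}N/|\mathcal B|\to0 .
\end{equation}

\emph{The code.} Draw $\mathbf M\in\F^{(m+b)\times n}$ and $\mathbf g_1,\dots,\mathbf g_D\in\F^{m+b}$ uniformly and independently. For each transmitter $j$ and each possible message $\mathbf a_j$, independently draw $\mathbf x_j$ uniformly from the solutions in $\mathcal B$ of
\begin{equation}\label{eq:enc}
\mathbf M\mathbf x_j-\mathbf g_j=(\mathbf a_j,\mathbf 0),
\end{equation}
taking $\mathbf x_j=\mathbf 0$ if there are none. The codeword is $\delta\mathbf x_j$. The decoder observes $\mathbf y=\sum_j\delta\mathbf x_j+\mathbf z$ and looks for a point $\mathbf x\in\mathcal L(\mathbf y)$ such that $\mathbf M\mathbf x-\sum_j\mathbf g_j$ has the form $(\mathbf a,\mathbf 0)$. If there is exactly one, it outputs $\mathbf a$, and otherwise it outputs zero.

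\emph{A second experiment.} Fix the messages. Suppose instead that $\mathbf x_1,\dots,\mathbf x_D$ are drawn uniformly from $\mathcal B$, independently of each other and of $\mathbf M$, and that \eqref{eq:enc} is used to define $\mathbf g_j$. Given $(\mathbf M,\mathbf g_1,\dots,\mathbf g_D)$, the $\mathbf x_j$ are again independent uniform solutions of \eqref{eq:enc}. The two experiments therefore differ only in the law of the $\mathbf g_j$ given $\mathbf M$. In the first they are independent and uniform. In the second they are independent, and each follows a translate of $\pi_{\mathbf M}$, with $\mathcal A=\mathcal B$. By Lemma~\ref{lem:hash}(b) and \eqref{eq:sizes}, the two error probabilities differ by at most $D\sqrt{q^{m+b}/|\mathcal B|}\to0$.

\emph{Errors in the second experiment.} By \eqref{eq:enc}, the point $\mathbf x^*=\sum_j\mathbf x_j$ satisfies the decoder's equation with $\mathbf a=\sum_j\mathbf a_j$. Moreover,
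\begin{equation}
\delta\mathbf x^*-\alpha\mathbf y=(1-\alpha)\sum_j\delta\mathbf x_j-\alpha\mathbf z .
\end{equation}
The set $\mathcal B$ is invariant under permutations and sign changes of the coordinates, so $\E[\delta^2\mathbf x_j\mathbf x_j^{\mathsf T}]=\sigma^2\mathbf I$ with $\sigma^2\le Q$. The inner product of any two of the independent vectors $\delta\mathbf x_1,\dots,\delta\mathbf x_D,\mathbf z$ thus has second moment $O(n)$, and by Chebyshev's inequality it is $o(n)$ in probability. Also $\|\delta\mathbf x_j\|^2\le nQ$, and $\|\mathbf z\|^2/n\to1$ in probability. Expanding the square and using \eqref{eq:alpha}, we get
\begin{equation}
\tfrac1n\|\delta\mathbf x^*-\alpha\mathbf y\|^2\le(1-\alpha)^2DQ+\alpha^2+o(1)=\alpha+o(1)
\end{equation}
in probability. Hence $\mathbf x^*\in\mathcal L(\mathbf y)$ with probability $1-o(1)$.

In that case an error requires another point of $\mathcal L(\mathbf y)$ to have the same image as $\mathbf x^*$ under the last $b$ rows of $\mathbf M$. Since $\mathbf M$ is independent of $(\mathbf x^*,\mathbf y)$, Lemma~\ref{lem:hash}(a) bounds the probability of this by $Nq^{-b}\to0$. None of the bounds depends on the messages.
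\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $H=H(f(\mathbf S))$. We may assume $C>0$, and it suffices to achieve each $R$ with $0<R<C/H$. Fix $\epsilon\in(0,1)$ and an integer $T>|V|$ such that
\begin{equation}\label{eq:slack}
RT(H+\epsilon)<(1-\epsilon)(T-|V|)C .
\end{equation}
We use $T$ rounds of length $n$ to compute $k=\lceil RT(n+1)\rceil$ function values. After padding with zeros, this gives rate at least $R$ at every block length from $Tn$ to $T(n+1)$.

Let $m_e=\lfloor(1-\epsilon)nc_e/\log q\rfloor$. For large $n$ we have $q>2^T$, and Lemma~\ref{lem:net} provides a code with $\ell\log q\ge(1-\epsilon)(T-|V|)nC-O(\log n)$. By \eqref{eq:slack},
\begin{equation}\label{eq:source}
2^{k(H+\epsilon)}q^{-\ell}\to0 .
\end{equation}

\emph{Sources.} Sender $t_i$ forms $\mathbf f_i=(\phi_i(s_i[1]),\dots,\phi_i(s_i[k]))\in\mathbb Z^{kL}$, and the receiver wants $\mathbf f=\sum_i\mathbf f_i$. Let $\mathcal A$ be the set of values of $\mathbf f$ that have probability at least $2^{-k(H+\epsilon)}$. Then $|\mathcal A|\le2^{k(H+\epsilon)}$, and $\Pr[\mathbf f\in\mathcal A]\to1$ by the weak law of large numbers. The entries of $\mathbf f$ are bounded independently of $n$, so the elements of $\mathcal A$ are distinct modulo $q$ for large $n$. Draw $\mathbf J$ uniformly from $\F^{\ell\times kL}$, and run the code of Lemma~\ref{lem:net} on $\mathbf w_i=\mathbf J\mathbf f_i$. Over noiseless adders the receiver obtains $\mathbf J\mathbf f$. By Lemma~\ref{lem:hash}(a) and \eqref{eq:source}, with probability $1-o(1)$ the only element of $\mathcal A$ with this image is $\mathbf f$, and the receiver outputs it.

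\emph{Channels.} Components with $c_e=0$ have $m_e=0$ and stay silent. Every other adder is realized by Lemma~\ref{lem:mac} with $D=|\Gamma(e)|$, $Q=Q_e$, and $\rho=(1-\epsilon)c_e$. Here $c_e>0$ implies $Q_e>0$. Node $u$ divides its codeword by $h_{u,e}$, so its energy per round is at most $nQ_e/h_{u,e}^2\le nP$.

Condition on the sources and on $\mathbf J$. This fixes all messages of the noiseless run, independently of the channel codes and the noise. The actual run agrees with the noiseless one unless one of at most $T|\mathcal E|$ decodings fails on these fixed messages, which has probability $o(1)$ by Lemma~\ref{lem:mac}.

The error probability, averaged over $\mathbf J$ and the channel codes, therefore tends to zero. For each $n$, fix a realization that does at least as well as the average. The resulting codes are deterministic and always satisfy the power constraint. \hfill\IEEEQED

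\section{Extensions}
\subsection{Sources With Memory}
Independence over time was used only to show that $\Pr[\mathbf f\in\mathcal A]\to1$. For jointly stationary and ergodic sources, the Shannon--McMillan theorem gives the same conclusion with $H$ equal to the entropy rate of the process $f(\mathbf s[j])$. Theorem~\ref{thm:main} then holds with this entropy rate, which is at most $H(f(\mathbf S))$.

\subsection{Non-Gaussian Noise}
Lemma~\ref{lem:mac} uses only that the noise is independent of the code and the inputs, that $\E\|\mathbf z\|^2=O(n)$, and that $\|\mathbf z\|^2/n\to1$ in probability. The theorem thus holds for any i.i.d.\ noise with unit second moment. The same robustness is known for nested lattice codes \cite{OE}.

\section{Conclusion}
We derived the network computation rates of Jeon, Wang, and Gastpar from a hashing lemma and two short constructions. Hashing the integer points of a ball turns each Gaussian component into an adder, and a code that conserves the total carries the sum through any network of adders at the minimum-cut rate.

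\begin{thebibliography}{99}
\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Computation over Gaussian networks with orthogonal components,'' arXiv:1310.7112, Oct. 2013. Statement numbers refer to this version.
\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{NG07} B. Nazer and M. Gastpar, ``Computation over multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.
\bibitem{NG11} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Csiszar} I. Csisz\'ar, ``Linear codes for sources and source networks: Error exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, 1982.
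\bibitem{OE} O. Ordentlich and U. Erez, ``A simple proof for the existence of `good' pairs of nested lattices,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1209.5083.
\bibitem{Lim} S. H. Lim, C. Feng, A. Pastore, B. Nazer, and M. Gastpar, ``A joint typicality approach to compute--forward,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; see also arXiv:1606.09548.
\bibitem{PP} A. Padakandla and S. S. Pradhan, ``Computing sum of sources over an arbitrary multiple access channel,'' in \emph{Proc. IEEE ISIT}, 2013.
\bibitem{Pastore} A. Pastore, S. H. Lim, C. Feng, B. Nazer, and M. Gastpar, ``A unified discretization approach to compute--forward: From discrete to continuous inputs,'' arXiv:2110.00132.
\bibitem{QFH} R. Qi, C. Feng, and Y.-C. Huang, ``A simpler proof for the existence of capacity-achieving nested lattice codes,'' in \emph{Proc. IEEE ITW}, 2017.
\bibitem{CDL} A. Campello, D. Dadush, and C. Ling, ``AWGN-goodness is enough: Capacity-achieving lattice codes based on dithered probabilistic shaping,'' arXiv:1707.06688.
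\bibitem{EZ} U. Erez and R. Zamir, ``Achieving $\frac12\log(1+\mathrm{SNR})$ on the AWGN channel with lattice encoding and decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.
\bibitem{YAG} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' arXiv:1203.0730.
\bibitem{MM} J. Muramatsu and S. Miyake, ``Hash property and coding theorems for sparse matrices and maximum-likelihood coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{RR} J. M. Renes and R. Renner, ``Noisy channel coding via privacy amplification and information reconciliation,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{NCL} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Nested lattice codes for Gaussian relay networks with interference,'' arXiv:0902.2436.
\bibitem{RD} B. K. Rai and B. K. Dey, ``On network coding for sum-networks,'' arXiv:0906.0695.
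\bibitem{Zhan} J. Zhan, S. Y. Park, M. Gastpar, and A. Sahai, ``Linear function computation in networks: Duality and constant gap results,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, 2013.
\bibitem{Haeupler} B. Haeupler, ``Analyzing network coding gossip made easy,'' in \emph{Proc. ACM STOC}, 2011; arXiv:1010.0558.
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{KDG} D. Kempe, A. Dobra, and J. Gehrke, ``Gossip-based computation of aggregate information,'' in \emph{Proc. IEEE FOCS}, 2003.
\bibitem{AFKZ} R. Appuswamy, M. Franceschetti, N. Karamchandani, and K. Zeger, ``Network coding for computing: Cut-set bounds,'' arXiv:0912.2820.
\bibitem{ILL} R. Impagliazzo, L. A. Levin, and M. Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. ACM STOC}, 1989.
\end{thebibliography}

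\end{document}
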